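\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Words attaining their critical exponent infinitely often}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for rational $\beta$, there is an infinite
$\beta^+$~power-free binary word containing infinitely many distinct
$\beta$~powers if and only if either $\beta\ge 7/3$, or $\beta\ge2$ and
$3\beta$ is a dyadic rational. Over three letters the condition is
$\beta\ge7/4$. In general, such a word needs at most one more letter than
is needed to avoid $\beta^+$~powers.
\end{abstract}

\section{Introduction}
A word has \emph{period} $p$ if any two of its letters at distance $p$ are
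equal. If its length is $\alpha p$, it is an $\alpha$~\emph{power}, and
$\alpha$ is its \emph{exponent} with respect to $p$. A word is
$\alpha$~\emph{power-free} (resp.\ $\alpha^+$~\emph{power-free}) if it has no
subword of exponent at least $\alpha$ (resp.\ greater than $\alpha$).
\emph{Squares} have exponent $2$, and \emph{overlaps} have exponent greater
than $2$. The \emph{critical exponent} of an infinite word is the supremum of
the exponents of its subwords. We call a rational number $\beta>1$
\emph{$k$-attainable} if some infinite $\beta^+$~power-free word over $k$
letters contains infinitely many distinct $\beta$~powers.

Currie, Rampersad, and Shallit \cite{CRS06} proved that the $2$-attainable
numbers are dense in $(2,\infty)$. All the numbers that they construct are
\emph{dyadic}; that is, their denominators are powers of $2$. Later work
concentrated on the critical exponent. Krieger and Shallit \cite{KS07} showed
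that every real number greater than $1$ is a critical exponent over some
alphabet. Currie and Rampersad \cite{CR08} obtained every real number greater
than $2$ over two letters, the range above $7/3$ being due to Shur
\cite{Shu00}, and Vaslet \cite{Vas11} obtained every real number at least
$7/4$ over three letters. These theorems prescribe a supremum, and do not
assert that any subword attains it.

In this paper we find all the $2$-attainable numbers
(Theorem~\ref{binary}). They are the rationals $\beta\ge7/3$, together with
the rationals in $[2,7/3)$ whose denominator has the form $2^k$ or
$3\cdot2^k$. In each case the word can be chosen automatic. No other number
is attained even once: for instance, there are infinite binary words with
critical exponent $11/5$, but none of them contains an $11/5$~power. For
$\beta\ge7/3$ we can realize all sufficiently large periods in a single
word. Alternatively, we can make the word a fixed point of a uniform
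morphism. Krieger \cite{Kri09} showed that the finite critical exponents of
such binary fixed points are rational, and we determine which rationals
occur. Related questions about the possible periods of a single finite or
circular word were studied by Aberkane and Currie \cite{AC05} and by Shur
\cite{Shu11}.

The arithmetic restriction disappears over three letters: the $3$-attainable
numbers are exactly the rationals $\beta\ge7/4$ (Theorem~\ref{ternary}).
Finally, if $\beta^+$~powers can be avoided over $k$ letters, then $\beta$ is
$(k+1)$-attainable (Theorem~\ref{extra}). The example $11/5$ shows that the
extra letter can be necessary when $k=2$. We do not settle whether it is ever
necessary when $k\ge4$.

Positions are numbered from $0$ unless we say otherwise. A \emph{repetition}
of period $p$ in $\mathbf x=x_0x_1\cdots$ is an occurrence of a subword with
period $p$ and length $p+e$, where $e\ge1$. We call $e$ its \emph{excess}. It
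is \emph{maximal} if it cannot be extended in $\mathbf x$ with period $p$.
Thus the maximal repetitions of period $p$ correspond to the maximal
intervals (possibly infinite) of positions $n$ with $x_n=x_{n+p}$, and the
excess is the size of the interval.

\section{Repetitions and the Thue-Morse morphism}
This section collects the facts that we need about the morphism
$\mu\colon 0\mapsto01,\ 1\mapsto10$. Its fixed point
$\mathbf t=t_0t_1\cdots=0110100110010110\cdots$ contains no overlap
\cite{Thu12}. We begin with an observation that will be used several times.

\begin{lemma}\label{shift}
In a word of period $p$ and length $\ell$, any occurrence of a subword of
length $n\le\ell-2p+1$ has a copy $p$ positions to its left or to its right.
\end{lemma}

\begin{proof}
Let the occurrence begin at position $i$. Either $i\ge p$, or
$i+p+n\le 2p-1+n\le\ell$.
\end{proof}

The next lemma is a form of a known property of $\mu$; see
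\cite{CRS06,Shu00}.

\begin{lemma}\label{mu}
Let $w$ be a finite or infinite binary word. The maximal repetitions of
exponent greater than $2$ in $\mu^k(w)$ are exactly the images under $\mu^k$
of those in $w$, with the periods multiplied by $2^k$.
\end{lemma}

\begin{proof}
It suffices to take $k=1$. In $x=\mu(w)$ the words $00$ and $11$ begin only at
odd positions. By Lemma~\ref{shift}, an overlap of odd period in $x$ contains
neither of them. It is therefore alternating, which is incompatible with an
odd period. For an even period $2q$, we have $x_i=x_{i+2q}$ if and only if
$w_{\lfloor i/2\rfloor}=w_{\lfloor i/2\rfloor+q}$.
\end{proof}

We also use the following description of squares \cite[Theorem~2]{CR10}.

\begin{theorem}[Currie and Rampersad]\label{squares}
The $7/3$~power-free binary squares are the conjugates of the words
$\mu^k(z)$, where $k\ge0$ and $z\in\{00,11,010010,101101\}$. In particular,
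if $xx$ is such a square, then $|x|$ has the form $2^k$ or $3\cdot2^k$.
\end{theorem}

\section{Binary words with exponent less than $7/3$}
Throughout this section $2<\beta<7/3$ and $3\beta$ is dyadic, so that
\[
\beta=2+\frac{m}{3\cdot2^k},\qquad m\text{ odd},\quad 0<m<2^k.
\]
As in \cite{CRS06}, we create a power by applying $\mu$ repeatedly to a
forbidden word and then deleting a prefix. The construction there starts from
a power of one letter and cuts only in front of $00$. We also start from
overlaps of period $3$, and we show how to continue after a cut at any odd
position.

\begin{lemma}\label{cut}
Let $\mathbf y$ be an infinite $\beta^+$~power-free binary word, and let $a$
be a letter such that $a\mathbf y$ begins with an overlap of period
$q\in\{1,3\}$. Let $s$ be a suffix of $\mu^j(a)$ such that
$\alpha=2+|s|/(q2^j)\le\beta$. Then $s\mu^j(\mathbf y)$ is
$\beta^+$~power-free and begins with an $\alpha$~power.
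\end{lemma}

\begin{proof}
Let $u$ be the prefix of $a\mathbf y$ of length $2q+1$. Since $\beta<7/3$, the
word $\mathbf y$ has no subword of period $q$ and length $2q+1$. Hence $u$ is
a maximal repetition, and $u$ does not occur in $\mathbf y$.

Suppose that $a\mathbf y$ begins with an overlap of period $p\ne q$. If
$p\ge2q$, then $u$ occurs again at position $p$, which is impossible.
Otherwise $q=3$ and $p\in\{1,2,4,5\}$. The prefix of length
$\min(2p+1,7)\ge p+2$ then has the coprime periods $p$ and $3$, so it is
constant by the theorem of Fine and Wilf. Thus $u$ is constant and
$\mathbf y$ begins with a cube, a contradiction.

Every maximal repetition of exponent greater than $2$ in $a\mathbf y$, other
than $u$, therefore lies in $\mathbf y$. By Lemma~\ref{mu}, an overlap in
$s\mu^j(\mathbf y)$ either has exponent at most $\beta$, or has period $q2^j$
and lies in what remains of $\mu^j(u)$. What remains is a prefix of length
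$2q2^j+|s|$, which is an $\alpha$~power.
\end{proof}

Let $\mathcal S$ be the set of infinite $\beta^+$~power-free binary words that
begin with a square of period $3$. It is nonempty, since $101101$ occurs in
$\mathbf t$. The \emph{type} of a word in $\mathcal S$ is its prefix of
length $3$.

\begin{lemma}\label{return}
For each $\mathbf y\in\mathcal S$ there are a nonempty word $u$ and an integer
$n\ge1$, depending only on the type of $\mathbf y$, such that
$u\mu^n(\mathbf y)$ belongs to $\mathcal S$ and contains a $\beta$~power.
\end{lemma}

\begin{proof}
Let $a=y_2$, so that $a\mathbf y$ begins with an overlap of period $3$, and
let $s$ be the suffix of $\mu^k(a)$ of length $m$. By Lemma~\ref{cut}, the
word $\mathbf z=s\mu^k(\mathbf y)$ is $\beta^+$~power-free and begins with a
$\beta$~power. Its first seven letters depend only on the type of
$\mathbf y$.

Since $m$ is odd, $\mathbf z$ consists of one letter followed by blocks $01$
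and $10$. By symmetry we may assume that this letter is $0$. As $01010$ is a
$5/2$~power, there are three cases.

Case 1: $\mathbf z$ begins with $0100101$. Then $\mathbf z\in\mathcal S$.

Case 2: $\mathbf z$ begins with $0100110$. We claim that
$0\mathbf z\in\mathcal S$. It begins with $001001$, and any subword of
exponent greater than $\beta$ must be a prefix. Such a prefix has period
$p\ge4$, by inspection of $00100110$. Then $00100$ occurs again at position
$p$. Together with its two neighbouring letters, this occurrence yields $000$
or $1001001$ in $\mathbf z$, a contradiction.

Case 3: $\mathbf z$ begins with $00$. Choose an odd $j\ge3$ with
$2+2^{-j}\le\beta$. Then $\mu^j(0)$ ends with $1$, and Lemma~\ref{cut} with
$q=1$ shows that $1\mu^j(\mathbf z)$ is $\beta^+$~power-free. This word begins
with $101101$, and it contains the image under $\mu^j$ of a $\beta$~power,
which is again a $\beta$~power.
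\end{proof}

\begin{theorem}\label{small}
If $2<\beta<7/3$ and $3\beta$ is dyadic, then there is a $2$-automatic
$\beta^+$~power-free binary word containing infinitely many distinct
$\beta$~powers.
\end{theorem}

\begin{proof}
In Lemma~\ref{return}, the type of $u\mu^n(\mathbf y)$ is determined by the
type of $\mathbf y$. There are finitely many types, so iteration leads to a
cycle of types. Composing along this cycle gives a map
$\Psi(\mathbf y)=U\mu^N(\mathbf y)$, with $U$ nonempty and $N\ge1$, that sends
the nonempty set $\mathcal S'$ of words of some fixed type into itself. Every
word in $\Psi(\mathcal S')$ contains a $\beta$~power.

For $\mathbf y\in\mathcal S'$, the words $\Psi^n(\mathbf y)$ converge to
\[
\mathbf x=U\mu^N(U)\mu^{2N}(U)\cdots=U\mu^N(\mathbf x).
\]
The set $\mathcal S'$ is closed under limits, so $\mathbf x\in\mathcal S'$.
Thus $\mathbf x=\Psi(\mathbf x)$ is $\beta^+$~power-free and contains a
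$\beta$~power $v$. It therefore contains all the $\beta$~powers
$\mu^{nN}(v)$.

To see that $\mathbf x$ is automatic, put $B=2^N$ and $L=|U|$, and add letters
modulo $2$. Then $x_{L+Bi+r}=x_i+t_r$ for $0\le r<B$. Let $\mathcal F$ be the
finite set of binary sequences $(y_n)$ for which there are $0\le c\le L$ and
$\varepsilon\in\{0,1\}$ with $y_n=x_{n-c}+\varepsilon$ for all $n\ge L$. Given
such a sequence and $0\le r<B$, write $r-c-L=-Bc'+r'$ with $0\le r'<B$. Then
$0\le c'\le L$, and $y_{Bn+r}=x_{n-c'}+t_{r'}+\varepsilon$ for $n\ge L$. Hence
$\mathcal F$ contains the $B$-kernel of $\mathbf x$. It follows that
$\mathbf x$ is $B$-automatic, and so $2$-automatic \cite{AS03}.
\end{proof}

For example, when $\beta=13/6$ the construction gives the word defined by
$\mathbf x=0\mu^3(1\mu(11\mu(\mathbf x)))$.

\section{Binary words with exponent at least $7/3$}
To escape the periods $2^k$ and $3\cdot2^k$, we join pieces of $\mathbf t$ by
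copies of $010$. Insertions of odd length appear in the morphism of Kolpakov,
Kucherov, and Tarannikov \cite{KKT99}, and Shallit \cite{Sha16} remarked that
$\mu^{2n}(0)\,010\,\mu^{2n}(0)$ has critical exponent $7/3$.

A \emph{tile} is a word $v$ that begins with $01$, ends with $10$, and is such
that $0v0$ occurs in $\mathbf t$. We regard tiles as the letters of a new
alphabet, and define a morphism $h$ on this alphabet by
\[
h(v)=\mu^2(v)\,010 .
\]
In the image of an infinite sequence of tiles, each inserted $010$ occurs in
the context
\begin{equation}\label{context}
10010110\;010\;01101001 .
\end{equation}
With its two neighbouring letters it forms an occurrence of $00100$, which we
call a \emph{marker}.

\begin{lemma}\label{marker}
Let $\mathbf w$ be an infinite sequence of tiles. Every repetition in
$h(\mathbf w)$ of period $p$ and exponent greater than $7/3$ contains two
markers at distance $p$.
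\end{lemma}

\begin{proof}
In (\ref{context}) the word $00$ begins at positions $1$, $7$, $10$, and $16$,
and within a word $\mu^2(v)$ any two occurrences of $00$ are at even distance.
Hence every occurrence of $00100$ in $h(\mathbf w)$ is a marker. Let the
repetition have length $\ell>7p/3$, which we may assume to be finite.

Suppose that it contains no marker. Then it lies in $010\mu^2(v)010$ for some
tile $v$. The word $10\mu^2(v)01$ is a subword of $\mu^2(0v0)$, and so is
overlap-free. Thus $\ell\le2p+2$, whence $p\le5$, and the repetition is a
prefix or a suffix of $010\mu^2(v)010$. This word begins with $01001101001$
and ends with the reversal of $01001101001$. No prefix of $01001101001$ is an
overlap, and $2p+1\le11$, so we have a contradiction.

Now let a marker begin at position $i$ of the repetition, and suppose that it
has no copy at distance $p$ within the repetition. Then $i\le p-1$ and
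$\ell\le i+p+4$. It follows that $\ell\le2p+3$, so $p\le8$, and that
$i\ge p-3$. The second $00$ of the marker therefore has a copy $p$ positions
to its left. By (\ref{context}) this forces $p=3$. But the maximal repetition
of period $3$ containing the marker is $1001001$, whose exponent is only
$7/3$.
\end{proof}

We next choose a finite set of tiles with short common prefixes and suffixes.

\begin{lemma}\label{tiles}
There are an integer $j$ and a set $V$ of nineteen tiles, each with a fixed
factorization $v=v'v''$ into nonempty words, having the following properties.
\begin{enumerate}
\item If $v,w\in V$ are distinct, then their longest common prefix has length
at most $|v'|$, and their longest common suffix has length at most $|v''|$.
\item Four of the tiles are $X_{ab}=L_aR_b$, for $a,b\in\{0,1\}$, where $L_a$
and $R_a$ are nonempty and $R_aL_a=\mu^j(a)$.
\item The other tiles form disjoint sets $V_1,V_2,V_3$. Each of $V_1$ and
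$V_2$ consists of three tiles of length $2^j$ and three of length $2^{j+1}$,
and $|V_3|=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The word $00$ occurs in $\mathbf t$ with bounded gaps. For large $K$ we can
therefore choose seventeen positions $i$ with $K<i<2K$ and $t_{i-1}t_i=00$.
The seventeen words $P_i=t_i\cdots t_{i+K-1}$ are distinct, since two equal
ones would produce an overlap. So are the seventeen words
$S_i=t_{i-K}\cdots t_{i-1}$. Choose $j$ with $2^{j-1}\ge3K$.

Assign one position $i$ to each of the fifteen tiles in part~3. Let $2^n$ be
the required length, taking $n=j$ for $V_3$. Write $\mu^n(0)=v''v'$ with
$|v''|=i$, and put $v=v'v''$. Then $v$ begins and ends with $0$, and $0v0$
occurs in $\mu^n(00)$, hence in $\mathbf t$. So $v$ is a tile. Moreover, $v'$
begins with $P_i$ and $v''$ ends with $S_i$.

Let $i_0,i_1$ be the two remaining positions. Factor $\mu^j(a)=R_aL_a$ with
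$|R_0|=i_0$ and $|R_1|=2^{j-1}+i_1$. The second half of $\mu^j(1)$ is
$\mu^{j-1}(0)$, so in both cases $L_a$ begins with $P_{i_a}$ and $R_a$ ends
with $S_{i_a}$. As $0L_aR_b0$ occurs in $\mu^j(ab)$, the word $X_{ab}$ is a
tile. We put $X_{ab}'=L_a$ and $X_{ab}''=R_b$.

The longest common prefix of $X_{a0}$ and $X_{a1}$ is $L_a$, and any other two
tiles differ within their first $K$ letters. The longest common suffix of
$X_{0b}$ and $X_{1b}$ is $R_b$, and any other two tiles differ within their
last $K$ letters. This proves part~1.
\end{proof}

\begin{lemma}\label{lift}
Let $\mathbf w=v_1v_2\cdots$ be an infinite word over $V$, and let $J$ be a
maximal repetition in $h(\mathbf w)$ of period $p$ and exponent greater than
$7/3$. Then $\mathbf w$ contains an occurrence of a square $uu$, with
$|h(u)|=p$, whose image lies in $J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{marker}, $J$ contains the markers following two tiles $v_i$ and
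$v_{i+q}$, where $p=|h(v_{i+1}\cdots v_{i+q})|$. Compare $h(\mathbf w)$ with
itself at the two points where $h(v_{i+1})$ and $h(v_{i+q+1})$ begin. The
excess of $J$ is the length of the agreement to the right plus the length of
the agreement to the left.

Suppose that $r$ whole tiles agree to the right and $s$ whole tiles agree to
the left. If $r+s\ge q$, we obtain the required square. Otherwise, by part~1
of Lemma~\ref{tiles}, the two lengths are at most
\[
|h(v_{i+1}\cdots v_{i+r})|+4|v'_{i+r+1}|
\quad\text{and}\quad
4|v''_{i+q-s}|+3+|h(v_{i+q-s+1}\cdots v_{i+q})|.
\]
Since $i+r+1\le i+q-s$, their sum is at most $p$. Then $J$ has exponent at
most $2$, a contradiction.
\end{proof}

We can now build a repetition of prescribed period and length.

\begin{lemma}\label{block}
There is a constant $C$ with the following property. Let $p\ge C$ and
$\ell=np+r$, where $n\ge2$ and either $r=0$ or $C\le r\le p-C$. Then there is
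a word $D$ over $V\setminus V_3$ such that
\begin{enumerate}
\item $h(D)$ contains a repetition of period $p$ and length $\ell$; and
\item whenever the square in Lemma~\ref{lift} lies in an occurrence of $D$,
the repetition $J$ has exponent at most $\ell/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=X_{00}$. The tiles in $V_1$ have images of lengths $2^{j+2}+3$ and
$2^{j+3}+3$, which are coprime. Any finite sequence of these two lengths is
realized by a square-free word over $V_1$: number the three tiles of each
length, and choose the numbers according to a square-free ternary word
\cite{Thu12}. Hence there is a $C$ such that every integer at least $C$ equals
$|h(XA)|$ for some nonempty square-free word $A$ over $V_1$. The same holds
for $V_2$.

If $r=0$, choose such an $A$ with $|h(XA)|=p$, and put
\[
D=X_{10}\,A\,(XA)^{n-1}\,X_{01}.
\]
If $r>0$, choose such words $A$ over $V_1$ and $B$ over $V_2$ with $|h(XA)|=r$
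and $|h(XB)|=p-r$, and put
\[
D=X_{10}\,A\,(XBXA)^{n}\,X_{01}.
\]
Let $J_0$ be the part of $h(D)$ that begins with the $\mu^2(R_0)$ of the first
tile and ends with the $\mu^2(L_0)$ of the last. It has period $p$ and length
$\ell$. It is maximal, because $L_0$ and $L_1$ end with different letters,
while $R_0$ and $R_1$ begin with different letters.

Let $uu$ be a square in $D$. It contains neither $X_{10}$ nor $X_{01}$, since
these occur only once, and it contains $X$, since $A$ and $B$ are square-free.
If $r=0$, it follows that $|u|$ is a multiple of $|XA|$. If $r>0$, then $u$
contains an $X$ together with one of its neighbours. This neighbour determines
whether the $X$ occurs in the context $AXB$ or $BXA$, so $|u|$ is a multiple
of $|XAXB|$. In both cases $p'=|h(u)|$ is a multiple of $p$, and $h(uu)$ lies
in $J_0$. Then $J_0$ is also a maximal repetition of period $p'$. Hence
$J=J_0$, and its exponent is $\ell/p'\le\ell/p$.
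\end{proof}

\begin{theorem}\label{periods}
For every real number $\alpha\ge7/3$ there is an infinite
$\alpha^+$~power-free binary word that contains, for every sufficiently large
$p$, a subword of period $p$ and length $\lfloor\alpha p\rfloor$.
\end{theorem}

\begin{proof}
Let $r$ be the remainder of $\ell=\lfloor\alpha p\rfloor$ modulo $p$. If
$\alpha$ is an integer then $r=0$, and otherwise both $r$ and $p-r$ tend to
infinity with $p$. So Lemma~\ref{block} provides a word $D_p$ for every $p$
from some $p_0$ on. Let $c_0c_1\cdots$ be a square-free word over $V_3$, and
put
\[
\mathbf w=D_{p_0}c_0D_{p_0+1}c_1D_{p_0+2}c_2\cdots .
\]
A square in $\mathbf w$ containing a tile of $V_3$ would give a square in
$c_0c_1\cdots$ on erasing the other tiles. Thus every square lies in some
$D_p$. By Lemmas~\ref{lift} and~\ref{block}, $h(\mathbf w)$ is the required
word.
\end{proof}

For a rational exponent, a single word $D$ is enough to define a morphism.

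\begin{theorem}\label{morphic}
For every rational $\beta\ge7/3$ there is a primitive uniform binary morphism
with a fixed point that is $\beta^+$~power-free and contains infinitely many
distinct $\beta$~powers.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{block} with $p$ a large multiple of the denominator of
$\beta$ and $\ell=\beta p$. Let $W=cDd$, where $c,d\in V_3$ are distinct, and
define
\[
g(a)=\mu^2(R_a)\,010\,h(W)\,\mu^2(L_a),\qquad a\in\{0,1\}.
\]
Both images contain both letters and have length $N=2^{j+2}+3+|h(W)|$. The
word $g(a)$ begins with $a$, and $g(0)$ and $g(1)$ end with different letters.
Let $\mathbf x=g^\omega(0)$. It contains the $\beta$~power in $h(D)$, and
hence the images of this power under all $g^n$, which are again
$\beta$~powers.

Suppose that $\mathbf x$ contains a repetition of exponent greater than
$\beta$, and choose one whose period $P$ is least. Writing
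$y_0y_1\cdots=0\mathbf x$, we have
\[
\mu^2(L_0)\,\mathbf x=\mu^2(L_0)\,g(\mathbf x)
=h(X_{y_0y_1}WX_{y_1y_2}WX_{y_2y_3}W\cdots).
\]
Extend the repetition to a maximal one in this word, and let $uu$ be the
square given by Lemma~\ref{lift}. By Lemma~\ref{block} it does not lie in a
copy of $D$, so it contains $c$ or $d$. Hence $|u|=q(|W|+1)$ for some $q\ge1$.
The tiles of $u$ outside the copies of $W$ are
$X_{y_iy_{i+1}},\dots,X_{y_{i+q-1}y_{i+q}}$ for some $i$. Comparing the two
copies of $u$ gives $y_{i+q}=y_i$, so the lengths of these tiles add up to
$q2^j$. Therefore $P=|h(u)|=qN$.

Our repetition in $\mathbf x$ corresponds to an interval of more than
$(\beta-1)qN>N$ positions $n$ with $x_n=x_{n+qN}$. If this interval meets the
block $g(x_m)$ of $\mathbf x=g(\mathbf x)$, it contains the first or the last
position of that block, and so $x_m=x_{m+q}$. It meets more than $(\beta-1)q$
consecutive blocks. Thus $\mathbf x$ has a repetition of period $q<P$ and
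exponent greater than $\beta$, a contradiction.
\end{proof}

We can now give the complete answer for two letters.

\begin{theorem}\label{binary}
For a rational number $\beta>1$, the following are equivalent.
\begin{enumerate}
\item Some infinite $\beta^+$~power-free binary word contains a $\beta$~power.
\item The number $\beta$ is $2$-attainable.
\item Some automatic $\beta^+$~power-free binary word contains infinitely many
distinct $\beta$~powers.
\item Either $\beta\ge7/3$, or $\beta\ge2$ and $3\beta$ is dyadic.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 3 implies 2, and 2 implies 1. Assume 1. Every binary word of length
$4$ contains a square, so $\beta\ge2$. If $\beta<7/3$, then a $\beta$~power of
period $p$ in our word begins with a $7/3$~power-free square of length $2p$.
By Theorem~\ref{squares}, $p$ divides $3\cdot2^k$ for some $k$. Since
$\beta p$ is an integer, $3\beta$ is dyadic. This proves 4.

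Finally, 4 implies 3 by Theorems~\ref{small} and~\ref{morphic} when $\beta>2$.
For $\beta=2$ we take $\mathbf t$, which contains all the squares
$\mu^n(00)$.
\end{proof}

\begin{corollary}
The finite critical exponents of infinite fixed points of $N$-uniform binary
morphisms, as $N$ ranges over the integers at least $2$, are exactly $2$ and
the rationals $\beta\ge7/3$.
\end{corollary}

\begin{proof}
These numbers occur by Theorem~\ref{morphic} and the example $\mathbf t$. The
converse follows from known results. A finite critical exponent of such a
fixed point is rational \cite{Kri09}. The first letter of the fixed point must
occur again, so the word is recurrent. An infinite $7/3$~power-free binary
word has only finitely many occurrences of overlaps of each period
\cite{CRS06}, so a recurrent one is overlap-free (see also \cite{Ram05}).
\end{proof}

\section{Ternary words}
Exponents at least $2$ need only a small change to the preceding construction.

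\begin{proposition}\label{above2}
Every rational $\beta\ge2$ is $3$-attainable.
\end{proposition}

\begin{proof}
Redefine $h(v)=\mu^2(v)\,020$, and call the occurrences of $2$ markers. A
subword of $h(\mathbf w)$ without a marker lies in some word $0\mu^2(v)0$,
which is overlap-free. By Lemma~\ref{shift}, every overlap of period $p$
therefore contains two markers at distance $p$. This is Lemma~\ref{marker}
with $2$ in place of $7/3$. The proofs of Lemmas~\ref{lift} and~\ref{block}
and of Theorem~\ref{periods} now apply with the same replacement.
\end{proof}

Below $2$, a marker inside a repetition need not be repeated, so we use a
different method. For a word $\mathbf w$ over $\mathbb Z/3\mathbb Z$, let
$\varphi(\mathbf w)$ be obtained by replacing each letter $w_n=a$ with the
three letters $a,a+1,a+2$ if $n$ is even, and with $a+2,a+1,a$ if $n$ is odd.
This map is due to Arshon \cite{Ars37}, and Klepinin and Sukhanov \cite{KS01}
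showed that its fixed point has critical exponent $7/4$. We need to know how
it acts on a much larger class of words.

\begin{lemma}\label{arshon}
If $\mathbf w$ has no subword of the form $aa$ or $abab$, then every
repetition of exponent greater than $7/4$ in $\varphi(\mathbf w)$ has period
divisible by $6$.
\end{lemma}

\begin{proof}
Let $\mathbf x=\varphi(\mathbf w)$ and $d_i=x_{i+1}-x_i$, and write $+$ and
$-$ for $1$ and $-1$. The sequence $\mathbf d$ has the form
\[
{+}\,{+}\,{*}\,{-}\,{-}\,{*}\,{+}\,{+}\,{*}\,{-}\,{-}\,{*}\cdots,
\]
where the starred terms are $d_{3n+2}=w_{n+1}-w_n=\pm1$. No three consecutive
terms of $\mathbf d$ alternate, and no five consecutive terms are equal. Since
$\mathbf w$ avoids $abab$, no three consecutive starred terms alternate.

Suppose that a repetition has period $p$, not divisible by $6$, and excess
$e>3p/4$. Then $d_i=d_{i+p}$ on an interval $I$ of size $e-1$. We have
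$p\ge3$, since $\mathbf x$ avoids $aa$ and $abab$.

If $p\equiv3\pmod 6$, then $I$ contains only starred positions, so $e\le2$. If
$p\equiv\pm2\pmod6$, then for one residue class of $i$ modulo $3$ the terms
$d_i$ and $d_{i+p}$ are unstarred and opposite, so $e\le3$, while $p\ge4$.
Both cases contradict $e>3p/4$.

Let $p\equiv\pm1\pmod6$. Starred terms are now compared with unstarred terms,
and unstarred terms at distance $3$ are opposite. Hence each of $I$ and $I+p$
contains at most two starred positions. So $I$ has at most two elements in
each of two residue classes modulo $3$, which gives $|I|\le7$ and $e\le8$.
This leaves $p=5$ and $p=7$.

The differences along one period form a cyclic sequence of $p$ signs whose sum
is $0$ modulo $3$, and every cyclic subword of length at most $e$ occurs in
$\mathbf d$. If $p=5$, then $e\ge4$ and one of the signs occurs exactly once,
giving three alternating terms. If $p=7$, then $e\ge6$ and one of the signs
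occurs exactly twice, giving either three alternating terms or five equal
terms. Each is impossible.
\end{proof}

Thus only the even periods of $\mathbf w$ matter. We control them by lifting
$\mathbf w$ to a walk on $\mathbb Z/6\mathbb Z$. Given a binary sequence
$b_1b_2\cdots$, let $\mathbf z$ be the sequence of points of
$\mathbb Z/6\mathbb Z$ visited by the walk that starts at $0$ and has steps
$\tau(b_1)\tau(b_2)\cdots$, where
\[
\tau(0)=(+)^5(-)^4,\qquad \tau(1)=(+)^7(-)^6.
\]
We call $\tau(b_n)$ the $n$th \emph{tooth}. For an interval $I$ of positive
integers, let $\|I\|=\sum_{n\in I}(9+4b_n)$ be the total length of its teeth.

The $n$th tooth ends at the point $n$. Suppose that $6$ divides $q$ and that
$I$ is a maximal interval on which $b_n=b_{n+q}$, with first element $i$. Two
different teeth share their first five steps and their last four, and no
more at either end. So $I$ gives a maximal repetition in $\mathbf z$ with
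\begin{equation}\label{weights}
\text{period }\ \|[i,i+q)\|\qquad\text{and}\qquad\text{excess }\ \|I\|+10,
\end{equation}
except that the excess is smaller when $i=1$.

\begin{lemma}\label{teeth}
Every maximal repetition of exponent greater than $7/4$ in $\mathbf z$ arises
in this way from a pair $(q,I)$ with $|I|+1>2q/3$.
\end{lemma}

\begin{proof}
Let the repetition have period $p$ and excess $e>3p/4$. Since
$z_n\equiv n\pmod2$, the period is even, so $e\ge2$. A word $u$ of $e-1$ steps
thus occurs twice at distance $p$, starting from the same point of
$\mathbb Z/6\mathbb Z$.

Suppose that $u$ is constant, so that $e\le8$. If both copies lie in the same
run of equal steps, then $p=6$ and $e\le2$. Otherwise at least four steps
separate them, so $p\ge e+3$. Suppose next that $u$ contains ${+}{-}$ but not
${-}{+}$, so that $e\le14$. The peak of the $n$th tooth is at $n+4$ or $n+6$,
so the two copies lie in teeth whose indices have the same parity. A whole
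tooth then separates them, and $p\ge e+8$. Each of these cases contradicts
$e>3p/4$.

Hence $u$ contains ${-}{+}$. The repetition then matches the end of one tooth
with the end of another, $q$ teeth later, and $6$ divides $q$. Let $I$ be the
interval, possibly empty, of whole teeth that it matches. If $|I|+1\le2q/3$,
then $e\le\|I\|+10$ and $p\ge\|I\|+9(q-|I|)$. Since $\|I\|\le13|I|$, we get
\[
4e-3p\le40(|I|+1)-27q<0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{fold}
Let $\beta$ be rational with $7/4\le\beta<2$. The sequence $b_1b_2\cdots$ can
be chosen so that $\mathbf z$ is $\beta^+$~power-free and contains infinitely
many distinct $\beta$~powers.
\end{lemma}

\begin{proof}
Let $f$ be the paperfolding sequence: $f(n)$ is $0$ or $1$ according as the
odd part of $n$ is $1$ or $3$ modulo $4$. Let $\mathcal M$ be the set of all
sufficiently large powers of $16$. We put $b_n=f(n)$, with two exceptions.
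First, $b_{3M}=0$ and $b_{5M}=1$ for $M\in\mathcal M$. Second, the terms with
$n\equiv1\pmod6$ are \emph{free}, and will be chosen later.

We claim that, for any values of the free terms, a pair $(q,I)$ as in
Lemma~\ref{teeth} has $q=6M$ and $I\subseteq(M,7M)$ for some
$M\in\mathcal M$. Write $q=2Mq'$, with $M$ a power of $2$ and $q'$ an odd
multiple of $3$, and call the odd multiples of $M$ \emph{test positions}.
Since $|I|+1>2q/3\ge4M$, the interval $I$ contains two consecutive test
positions. Every test position $n$ satisfies $f(n)\ne f(n+q)$, so it can
belong to $I$ only if $n$ or $n+q$ is one of the exceptions. If $M=1$, this
requires $n\equiv1\pmod6$, which cannot hold for two consecutive test
positions. If $M>1$, it requires $M\in\mathcal M$ and $n\in\{3M,5M\}$. Thus
$I\subseteq(M,7M)$. Now $2q/3<6M$ forces $q'=3$, and the claim follows.

The intervals $[M,13M]$, $M\in\mathcal M$, are disjoint, so we may treat each
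$M$ separately. We have $b_M\ne b_{7M}$. On the other hand, $b_n=b_{n+6M}$ for
every $n\in(M,7M)$ that is not free. Indeed, if $M$ does not divide $n$, then
the odd parts of $n$ and $n+6M$ agree modulo $4$. For $n=2M,\dots,6M$, both
sides take the values $0,0,0,1,1$.

Let $m\in(M,7M)$ satisfy $m\equiv7\pmod{12}$. For free $n\in(M,7M)$, put
$b_{n+6M}=b_n$ if $n<m$, and $b_{n+6M}=1-b_n$ if $n\ge m$. For $q=6M$ the
interval $(M,m)$ is then maximal, and all other intervals of agreement in
$(M,7M)$ have size at most $5$. So just one pair $(q,I)$ needs to be
considered for this $M$. By (\ref{weights}), its repetition has period and
excess
\[
p=\|(M,7M]\|,\qquad e=\|(M,m)\|+10 .
\]
Each tooth has length $1$ modulo $4$, so $p$ and $e$ are multiples of $4$.

It remains to choose $m$ and the free terms in $(M,7M)$ so that $e=\gamma p$,
where $\gamma=\beta-1$. The implied constants below depend only on $\beta$.
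First give these free terms the values $0$ and $1$ alternately, and let $p_0$
be the resulting period. As $m$ runs through its possible values, the excess
grows from $O(1)$ to $p_0-O(1)$ in bounded steps. Fix $m$ so that the excess
is $e_0=\gamma p_0+O(1)$. Since $0<\gamma<1$, the numbers of free terms of
each value in each of $(M,m)$ and $(m,7M)$ tend to infinity with $M$.

Let $\delta$ be the denominator of $\gamma$, let $p_1$ be a multiple of
$4\delta$ nearest to $p_0$, and let $e_1=\gamma p_1$. Then $e_1-e_0$ and
$(p_1-e_1)-(p_0-e_0)$ are bounded multiples of $4$. Changing a free term in
$(M,m)$ changes $e$ by $\pm4$ and preserves $p-e$. Changing one in $(m,7M)$
changes $p-e$ by $\pm4$ and preserves $e$. For large $M$ we can therefore
reach $p=p_1$ and $e=e_1$. The free terms not yet specified are arbitrary.
\end{proof}

\begin{theorem}\label{ternary}
A rational number $\beta$ is $3$-attainable if and only if $\beta\ge7/4$.
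\end{theorem}

\begin{proof}
Every infinite ternary word has a subword of exponent at least $7/4$
\cite{Dej72}, so the condition is necessary. For the converse, by
Proposition~\ref{above2} we may assume that $7/4\le\beta<2$.

Take $\mathbf z$ from Lemma~\ref{fold}, let $\mathbf w$ be its reduction
modulo $3$, and let $\mathbf x=\varphi(\mathbf w)$. The steps of $\mathbf z$
come in runs of length at least $4$, so $\mathbf w$ avoids $aa$ and $abab$.
For even $q$ and $n=\lfloor i/3\rfloor$ we have
\[
x_i=x_{i+3q}\iff w_n=w_{n+q}\iff z_n=z_{n+q}.
\]
All repetitions in $\mathbf z$ have even period. Hence the maximal repetitions
of $\mathbf z$ correspond to those of $\mathbf x$ with period divisible by
$6$, and the correspondence preserves exponents. By Lemma~\ref{arshon}, all
other repetitions in $\mathbf x$ have exponent at most $7/4$.
\end{proof}

\section{Words over larger alphabets}
For larger alphabets we use the Lov\'asz local lemma \cite{AS08}, which Beck
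\cite{Bec84} applied to the avoidance of long repetitions. We need it in the
following form. Suppose that each of finitely many events $E$ is determined by
some of a family of independent coin tosses and has a weight $0<\xi_E<1$ with
$\Pr(E)\le\xi_E\prod(1-\xi_{E'})$, the product being over the other events
$E'$ that share a coin with $E$. Then some outcome avoids all the events.

\begin{theorem}\label{extra}
Let $\beta>1$ be rational. If there is an infinite $\beta^+$~power-free word
over $k$ letters, then $\beta$ is $(k+1)$-attainable.
\end{theorem}

\begin{proof}
We have $k\ge2$, so by Theorem~\ref{ternary} we may assume that
$\gamma=\beta-1<1$. Let $\mathbf w$ be $\beta^+$~power-free over $k$ letters.
Passing to a word in its orbit closure, we may assume that $\mathbf w$ is
uniformly recurrent. Fix a subword $abc$ of length $3$, and choose $G$ so that
every subword of length $G$ contains $abc$. Put
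$\delta=\lceil1/\gamma\rceil+1\ge3$, and let $P$ be large in terms of $\gamma$
and $G$.

Take two disjoint occurrences in $\mathbf w$ of a word of length $2P$, and
repeat the segment from the start of the first up to the start of the second.
This gives a bi-infinite periodic word $\mathbf y$ whose subwords of length
$2P$ all occur in $\mathbf w$. Among the middle positions of the occurrences
of $abc$ in $\mathbf y$, choose a periodic set of \emph{sites} with
consecutive gaps between $\delta$ and $\delta+G$. (Always taking the next
available position gives an eventually periodic set, and we extend its
periodic part.) Let $0$ be a site, and let $Q>\delta+G$ be a common period of
$\mathbf y$ and the set of sites.

Choose positive multiples $n_s$, $p_s$, and $e_s=\gamma p_s$ of $Q$, for
$s\ge1$, such that $p_s\to\infty$ and the intervals $[n_s,n_s+p_s+e_s+1]$ are
disjoint. We obtain $\mathbf x$ from $\mathbf y$ by replacing certain letters
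with a new letter $\#$, as follows.
\begin{enumerate}
\item The sites $n_s$, $n_s+e_s$, $n_s+p_s$, and $n_s+p_s+e_s$ are
\emph{fixed}. We write $\#$ at the first and leave the other three unchanged.
We also write a \emph{special} $\#$ at position $n_s+e_s+1$.
\item At every other site, a fair coin decides whether to write $\#$. For
$n_s<n<n_s+e_s$, the sites $n$ and $n+p_s$ use the same coin. Otherwise the
coins are independent.
\end{enumerate}
For every outcome, $x_n=x_{n+p_s}$ holds for $n_s<n\le n_s+e_s$ and fails for
$n=n_s$ and $n=n_s+e_s+1$. Thus $\mathbf x$ contains a maximal repetition of
period $p_s$ and exponent exactly $\beta$.

Let $E(i,p)$ be the event that $x_n=x_{n+p}$ for
$i\le n\le i+\lfloor\gamma p\rfloor$. We must find an outcome that avoids all
these events.

First let $p<P$. An ordinary $\#$ replaces $b$ and has the neighbours $a$ and
$c$. A special $\#$ replaces $c$; its left neighbour is $b\ne a$, and its right
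neighbour differs from $c$, since $\mathbf w$ is square-free. If an equation
of $E(i,p)$ pairs these two kinds, then $p\ge\delta-1\ge1/\gamma$, so the
event also includes a neighbouring equation, which fails. Otherwise $E(i,p)$
implies the same equations for $\mathbf y$. This gives a subword of
$\mathbf y$ of exponent greater than $\beta$ and length at most $2p$, which is
impossible. So no event with $p<P$ occurs.

Now let $p\ge P$. If an equation of $E(i,p)$ pairs two sites with the same
coin, then $p=p_s$ for some $s$, and the event would extend the maximal
repetition found above. It is therefore impossible. Otherwise, consider the
equations in which $n$ is a site that is not fixed. No two consecutive sites
are fixed, so there are at least $\gamma p/(4(\delta+G))$ such equations. Each
has probability at most $1/2$ and involves at most two coins, and each coin is
involved in at most four of them. We can thus select at least one seventh of
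them with no coins in common. It follows that
\[
\Pr(E(i,p))\le2^{-2\kappa p},\qquad
\text{where }\ \kappa=\frac{\gamma}{56(\delta+G)}.
\]

The event $E(i,p)$ involves at most $2p$ coins, which govern at most $4p$
positions. Each position is involved in at most $2q$ events of period $q$. So
$E(i,p)$ shares a coin with at most $8pq$ events of period $q$. Give $E(i,p)$
the weight $2^{-\kappa p}$. The hypothesis of the local lemma holds provided
that
\[
\prod_{q\ge P}(1-2^{-\kappa q})^{8q}\ge2^{-\kappa},
\]
and this is true for large $P$, since $\kappa$ does not depend on $P$. Every
finite set of the events can therefore be avoided, and by compactness so can
all of them. For such an outcome, $x_0x_1\cdots$ is the required word.
\end{proof}

The extra letter is sometimes needed when $k=2$, by Theorem~\ref{binary}, and
is never needed when $k=3$, by Theorem~\ref{ternary}. The remaining cases are
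left open.

\begin{quote}
Let $k\ge4$, and let $\beta$ be a rational number for which there is an
infinite $\beta^+$~power-free word over $k$ letters. Must $\beta$ be
$k$-attainable?
\end{quote}

\end{document}
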